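\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Hypersurfaces with one large double point]
{Plane curves and hypersurfaces in characteristic $p$ \\ with a single, asymptotically maximal double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic and every large degree $d$, we find a hypersurface in $\p^n$ that is smooth except for one double point of type $A_m$, where $m=d^n-O(d^{n-1/2})$. The leading term is optimal. For plane curves in characteristic 2, every even $m$ up to $d^2-O(d^{3/2})$ occurs in this way.
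\end{abstract}

\maketitle

Koll\'ar \cite{kol26} found plane curves over $\f_2$, of degrees $d=2^e$ and $d=2^e+2$, that are smooth except for one double point. It has type $A_m$ with $m=(d-1)(d-2)$. This note shows that a unique double point with $m\sim d^2$ exists in every positive characteristic and in every large degree, and that the same holds in all dimensions. We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{thm}\label{main.thm}
For every $n\geq 2$ and $d\geq 36p^2$, there is a hypersurface $X\subset\p^n$ of degree $d$ with exactly one singular point. This is a double point of type $A_m$, where
$$
m+1\geq \bigl(d-6p\sqrt d\,\bigr)^n.
$$
If $n=2$ and $d\geq 500p^2$, then $X$ is irreducible, of geometric genus at most $6pd^{3/2}$.
\end{thm}

An $A_m$ singularity on a degree $d$ hypersurface always satisfies $m\leq d^n$; see Paragraph~\ref{conv.say}. So, for all $p$ and $n$, the largest possible $m$ is asymptotic to $d^n$.

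For curves in characteristic 2 we also get every smaller cusp, hence every large enough genus.

\begin{thm}\label{char2.thm}
Let $p=2$. There is an absolute constant $C$ with the following property. For every $d$ and every even $m$ with $2\leq m\leq d^2-Cd^{3/2}$, there is an irreducible plane curve of degree $d$ whose only singularity is a cusp of type $A_m$.
\end{thm}

For odd $p$ we get every $m$, at the price of allowing other singular points.

\begin{thm}\label{odd.thm}
Let $p$ be odd. There is a constant $C_p$ such that, for every $m\geq 1$, some $f\in\f_p[x,y]$ of degree at most $m^{1/2}+C_p\,m^{3/10}$ defines an $A_m$ singularity at the origin.
\end{thm}

In characteristic 0, plane curves satisfy $m\leq\frac34d^2+O(d)$ by a theorem of Gusein-Zade and Nekhoroshev \cite{gzn}. Thus the failure of lifting observed in \cite{kol26} happens for every prime and every large degree; see Remark~\ref{lift.rem}.

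The curves of \cite{kol26} are rational and defined over the prime field. We claim neither property in Theorems~\ref{main.thm}--\ref{char2.thm}. The true size of the error terms also remains open; see Remark~\ref{error.rem}.

Over $\CC$, the classical curves $(y-x^e)^2=y^{2e}$ have $m\sim\frac12d^2$. The coefficient was raised to $\frac{15}{28}$ in \cite{gzn} and to $\frac7{12}$ by Orevkov \cite[Sec.~5]{orevkov}. Surfaces are considered in \cite{astashov}, and arbitrary curve singularities in \cite{shustin}.

As in \cite{gzn}, our equations are analyzed by completing a square, where the polynomial being squared has nearly full degree. The source of the improvement is the identity $(V-U^2)^q=V^q-U^{2q}$, which cancels the top terms of that square. We also use the chains of equations $x_i=x_{i+1}^u$ familiar from the effective Nullstellensatz \cite{kol88}. The mechanism is easiest to see in Example~\ref{model.exmp}. Example~\ref{main.exmp} modifies it so that no other singular points appear.

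\begin{say}[Double points]\label{conv.say}
A reduced, plane curve singularity of multiplicity 2 has type $A_{2\delta}$ if it has one branch, and type $A_{2\delta-1}$ if it has two. Here $\delta$ is the colength of the local ring in its normalization. We recognize the type as follows.

\smallskip
(\ref{conv.say}.1) Give $x$ weight $1$ and $y$ weight $N/2$. Assume that the lowest weight part of $f\in k[[x,y]]$ is $c_1y^2+c_2x^N$ with $c_1c_2\neq0$, and that $p$ or $N$ is odd. Then $f$ has type $A_{N-1}$.
\smallskip

Call a quadratic form $Q$ nondegenerate if $\langle z,z'\rangle:=Q(z+z')-Q(z)-Q(z')$ is nondegenerate. Following \cite{gk}, a hypersurface singularity has type $A_m$ if it has a formal equation
$$
Q(x_1,\dots,x_{n-1})+\phi(x_n)\qquad\text{or}\qquad Q(x_1,\dots,x_{n-2})+f(x_{n-1},x_n),
$$
where $Q$ is nondegenerate, $\ord\phi=m+1$, and $f$ has type $A_m$. The second form is needed only if $p=2$ and $n$ is even. We use the formal Morse lemma in the following form, valid for every $p$.

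\smallskip
(\ref{conv.say}.2) If $Q(x_1,\dots,x_r)$ is nondegenerate and $\psi\in (x_1,\dots,x_r)^3\subset k[[x_1,\dots,x_n]]$, then a coordinate change that fixes $x_{r+1},\dots,x_n$ takes $Q+\psi$ to $Q$.
\smallskip

Write $\ell(f_1,\dots,f_s)$ for the colength of the ideal $(f_1,\dots,f_s)$ in the power series ring. If a polynomial $f$ of degree $d$ defines an $A_m$ singularity, then the normal forms of \cite{gk} give $m\leq\ell(f,f_{x_1},\dots,f_{x_n})$. B\'ezout's theorem, applied to $n$ general linear combinations of these generators, shows that $m\leq d^n$.
\end{say}

\begin{exmp}\label{model.exmp}
Let $p$ be odd and $q>1$ a power of $p$. Take $a,U,V\in k[x,y]$ such that $U,V$ vanish at the origin and $V$ has a nonzero linear term. Set
$$
\Delta:=V-U^2,\qquad R:=\Delta+aU^q,
$$
and
$$
f:=R^2+a^2\Delta^q=\Delta^2+2a\Delta U^q+a^2V^q.
\eqno{(\ref{model.exmp}.1)}
$$
The first expression shows the singularity, and the second shows the degree.
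\end{exmp}

\begin{lem}\label{model.lem}
Assume that $\mu:=\ell(U,V)$ and $\alpha:=\ell(a,R)$ are finite. Then $f$ has type $A_{N-1}$ at the origin, where $N=q^2\mu+(q+2)\alpha$.
\end{lem}

Proof. Choose local coordinates $(t,R)$. Substituting $\Delta=R-aU^q$ gives
$$
f=R^2+a^2R^q-a^{q+2}U^{q^2}.
$$
Expand this in powers of $R$, with coefficients in $k[[t]]$. Since $\ell(U,R)=\mu$, the constant term has order $N$. The coefficient of $R$ has order at least $N-\alpha>N/2$, and the coefficient of $R^2$ is a unit. Now use (\ref{conv.say}.1). \qed
\medskip

For instance, take $U=x$ and $V=y$. Then $a=1$ gives a curve of degree $q+2$ with an $A_{q^2-1}$ singularity, and $a=y$ gives a curve of degree $q+3$ with an $A_{q^2+2q+3}$ singularity. In particular, there is an octic over $\f_5$ with an $A_{38}$ singularity. Over $\CC$, the bound of \cite{gzn} for octics is $A_{37}$.

\begin{say}[Proof of Theorem~\ref{odd.thm}]
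We may assume that $N:=m+1$ is large. Choose a power $q$ of $p$ with $N^{1/5}\leq q<pN^{1/5}$, and set $s:=\lfloor\sqrt N/q\rfloor$. Since $q$ and $q+2$ are coprime, we can write
$$
N=q^2(s^2-\rho)+(q+2)\alpha,\quad\text{where}\quad 0\leq\rho\leq q+1\quad\text{and}\quad 0\leq\alpha\leq q(2s+q+2).
$$
Set $l:=\lceil\sqrt\rho\,\rceil$ and $i:=l^2-\rho$, so $0\leq i\leq 2l$. Write $\alpha=\alpha_0+\alpha_1(s+l)$ with $0\leq\alpha_0<s+l$. In Example~\ref{model.exmp} take
$$
V=y-x^{s+l},\qquad U=x^iy^{s-l},\qquad a=x^{\alpha_0}y^{\alpha_1}.
$$
Then $\ell(U,V)=i+s^2-l^2=s^2-\rho$. Since $y$ divides $U$, the functions $x$ and $y$ have orders $1$ and $s+l$ on the branch $(R=0)$. Thus $\ell(a,R)=\alpha$, and $f$ has type $A_m$ by Lemma~\ref{model.lem}.

The degrees of $U,V$ are at most $s+O(\sqrt q)$, and those of $a,\Delta$ are $O(s+q)$. By (\ref{model.exmp}.1),
$$
\deg f\leq qs+O(q^{3/2}+s)\leq\sqrt N+O(N^{3/10}),
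$$
with constants depending only on $p$. \qed
\end{say}

The other two theorems need two lemmas. The first is a Bertini-type statement for nonlinear families.

\begin{lem}\label{bertini.lem}
Let $F_h=\Phi\bigl(x,h_1(x),\dots,h_\nu(x)\bigr)$ be a family of forms of fixed degree on $\p^n$, where $\Phi$ is a weighted homogeneous polynomial, and each $h_i$ runs through all forms of some positive degree. Then, for general $h$, all the $\partial\Phi/\partial h_i$ vanish at every singular point of $(F_h=0)$.
\end{lem}

Proof. Call a pair $(z,h)$ bad if $z$ is a singular point of $(F_h=0)$ at which some $\partial\Phi/\partial h_i$ is nonzero. Fix $z$ and an affine chart containing it. Since the degrees are positive, the linear map $h\mapsto\bigl(h(z),dh(z)\bigr)$ is surjective.

For a bad pair, $h(z)$ lies on the smooth locus of the hypersurface $\Phi(z,\cdot)=0$. For each such value of $h(z)$, the equation $dF_h(z)=0$ imposes $n$ independent affine-linear conditions on $dh(z)$. So the bad $h$ have codimension at least $n+1$. As $z$ moves in an $n$-dimensional variety, a general $h$ belongs to no bad pair. \qed
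\medskip

The second is a local computation in the spirit of Tate's genus change formula \cite{tate}.

\begin{lem}\label{frob.lem}
Let $p=2$ and let $q$ be a power of $2$. Let $g\in k[[w,T]]$ satisfy $\ord g(0,T)=2$ and $\lambda:=\ell(g,g_T)<\infty$. Set $f(x,T):=g(x^q,T)$. Then $f$ and $g$ are reduced, they have the same number of branches, and
$$
\ell(f,f_T)=q\lambda,\qquad 2\delta(f)=(q-1)\lambda+2\delta(g).
$$
\end{lem}

Proof. By Weierstrass preparation we may assume that $g=T^2+g_1(w)T+g_0(w)$. Then $\lambda=2\ord g_1$ and $\ell(f,f_T)=2q\ord g_1$. Since $g_1\neq0$, both curves are reduced.

Write $g_i(x^q)=\gamma_i(x)^q$ and set $B:=k[[x]][t]/(t^2+\gamma_1t+\gamma_0)$. Up to an automorphism of $k$, this is the local ring of $(g=0)$. In $B$ we have $f(x,t^q)=0$, and repeated squaring shows that $t^q\in\gamma_1^{q-1}t+k[[x]]$. So $T\mapsto t^q$ identifies the local ring of $(f=0)$ with a subring of $B$ of colength $(q-1)\lambda/2$. The two rings thus have the same normalization, and the claims follow. \qed

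\begin{exmp}\label{main.exmp}
Fix $n\geq2$, a power $q\geq3$ of $p$, and integers $d$ and $u,v\geq2$ such that
$$
(q+2)u<d\qquad\text{and}\qquad qv\leq d\leq(q-1)v+2u.
\eqno{(\ref{main.exmp}.1)}
$$
We are in the {\it wild} case if $p=2$ and $n$ is even, and in the {\it tame} case otherwise. Set $r:=n-1$ in the tame case and $r:=n-2$ in the wild case. Consider the nondegenerate quadratic form
$$
Q(z):=\sum_{i=1}^r z_i^2\quad(p\text{ odd}),\qquad
Q(z):=\sum_{i=1}^{r/2}\bigl(z_{2i-1}^2+z_{2i-1}z_{2i}+z_{2i}^2\bigr)\quad(p=2).
$$
Let $e_1,\dots,e_r$ be the standard basis. Then the following holds.

\smallskip
(\ref{main.exmp}.2) If $z_1=\cdots=z_{j-1}=0$, $z_j\neq0$, and $\langle z,e_i\rangle=0$ for all $i>j$, then $Q(z)\neq0$.
\smallskip

Indeed, if $p=2$ and $j$ is odd, then $\langle z,e_{j+1}\rangle=z_j$, so there is no such $z$. In all other cases $z=z_je_j$.

Let $x_0,\dots,x_n$ be coordinates on $\p^n$, and $P:=(1{:}0{:}\cdots{:}0)$. If $r=0$, set $V:=x_1^v$. If $r\geq1$, set
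$$
V:=x_1x_0^{v-1}-x_2^v,\qquad U_i:=x_{i+1}x_0^{u-1}-x_{i+2}^u\quad(1\leq i<r),\qquad U_r:=x_1^u.
$$
The common zero set of these forms is $(x_1=\cdots=x_{r+1}=0)$. Write $U:=(U_1,\dots,U_r)$ and $U^q:=(U_1^q,\dots,U_r^q)$.

Let $a$ be a form of degree $d-qv$ such that $a(P)\neq0$ and $(a=0)$ is smooth or empty. Set
$$
c:=x_0^{(q-1)v+2u-d},\qquad E:=a^{q-1}c^q,\qquad U_0:=acV-Q(U).
$$
Then $\deg E=2qu-d$ and $\deg U_0=2u$. The form $U_0$ plays the role of $\Delta$ in Example~\ref{model.exmp}.

Next define $b=(b_1,\dots,b_r)$ by
$$
b_i:=\sum_{j=0}^{i-1}h_{ij}U_j,
$$
where the $h_{ij}$ are general forms such that $\deg b_i=d-qu$. Their degrees are positive by (\ref{main.exmp}.1). In the wild case, also choose a general form $h_0$ of degree $d-qu-1$. Let $X\subset\p^n$ be defined by the degree $d$ form
$$
F:=E\,Q(b)+\langle b,U^q\rangle+aV^q+\bigl[Eh_0^2x_n^2+h_0x_n^{qu+1}\bigr].
\eqno{(\ref{main.exmp}.3)}
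$$
Here and below, the terms in square brackets are present only in the wild case.
\end{exmp}

\begin{lem}\label{main.lem}
Let $X$ be as in Example~\ref{main.exmp}. Then
\begin{enumerate}
\item $X$ is smooth away from $P$,
\item in the tame case, $P$ has type $A_m$ with $m+1=q^nu^{n-1}v$, and
\item in the wild case, $P$ has type $A_m$ with $m+1\geq(q-1)q^{n-1}u^{n-1}v$.
\end{enumerate}
\end{lem}

Proof. Set $R:=Eb+U^q$, and in the wild case also $T:=Eh_0x_n$. Since $Q(U^q)=Q(U)^q$ and $EaV^q=(acV)^q$, we have
$$
EF=Q(R)+U_0^q+\bigl[T^2+Tx_n^{qu}\bigr].
\eqno{(\ref{main.lem}.4)}
$$

Let $z$ be a singular point of $X$. Applying Lemma~\ref{bertini.lem} to the $h_{ij}$ and $h_0$, we see that
$$
U_j\,\langle R,e_i\rangle\quad(0\leq j<i\leq r)\qquad\bigl[\text{and }x_n\bigr]
$$
vanish at $z$. Suppose that $U_j(z)\neq0$ for some $j\geq0$, and take the smallest such $j$. Then $\langle R(z),e_i\rangle=0$ for all $i>j$.

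If $j=0$, then $R(z)=0$. So $(EF)(z)=U_0(z)^q\neq0$, a contradiction.

If $j\geq1$, then $b_1,\dots,b_j$ vanish at $z$. Thus $R_1,\dots,R_{j-1}$ vanish at $z$, while $R_j(z)=U_j(z)^q\neq0$. By (\ref{main.exmp}.2) we get $(EF)(z)=Q(R(z))\neq0$, again a contradiction.

Therefore $U_0,\dots,U_r$ all vanish at $z$, and so does $b$. By (\ref{main.exmp}.3), $F-aV^q$ vanishes to order at least 2 at $z$. Since $(a=0)$ is smooth, this forces $V(z)=0$. Thus $z=P$, proving (1).

\smallskip
Now set $x_0=1$ and work in the completed local ring at $P$, where $E$ is a unit. Up to nonzero scalars, the linear parts of $U_0,\dots,U_{r-1}$ are $x_1,\dots,x_r$. Since $h_{i,i-1}(P)\neq0$, the linear parts of $R_1,\dots,R_r$ have the same span as $x_1,\dots,x_r$. Hence $R_1,\dots,R_r$, $x:=x_{r+1}$ [and $T$] form a coordinate system.

Note that $R_i\equiv U_i^q$ modulo $(U_0,\dots,U_{i-1})$. Replacing the $R_i$ by the $U_i$, one at a time, gives
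$$
\begin{array}{rcl}
\ell\bigl(U_0,R_1,\dots,R_r,[x_n]\bigr)&=&q^r\,\ell\bigl(U_0,U_1,\dots,U_r,[x_n]\bigr)\\[3pt]
&=&q^r\,\ell\bigl(V,U_1,\dots,U_r,[x_n]\bigr)\ =\ q^ru^rv.
\end{array}
\eqno{(\ref{main.lem}.5)}
$$
For a power series $G$, let $\bar G$ be obtained by setting $R_1=\cdots=R_r=0$. As $q\geq3$, we have $G^q-\bar G^q\in(R_1,\dots,R_r)^3$. So, by (\ref{conv.say}.2), the right side of (\ref{main.lem}.4) is equivalent to $Q(R)+f$, where
$$
f:=\bar U_0^q+\bigl[T^2+T\bar x_n^{qu}\bigr].
$$
In the tame case $f\in k[[x]]$ has order $q\cdot q^ru^rv$ by (\ref{main.lem}.5). This proves (2).

In the wild case $f\in k[[x^q,T]]$, and its lowest degree term is $T^2$. Also $f_T=\bar x_n^{qu}$, and $\bar x_n$ is a unit multiple of $T$. Using (\ref{main.lem}.5) again,
$$
\ell(f,f_T)=qu\cdot\ell(f,T)=q^2u\cdot\ell(\bar U_0,T)=q^nu^{n-1}v.
$$
Lemma~\ref{frob.lem} now shows that $f$ is reduced and $m+1\geq2\delta(f)\geq(q-1)q^{n-1}u^{n-1}v$. \qed

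\begin{say}[Proof of Theorem~\ref{main.thm}]
Let $q$ be the largest power of $p$ such that $7q^2\leq d$. Since $d\geq36p^2$, we have $q\geq3$. Set
$$
u:=\Bigl\lfloor\frac{d-1}{q+2}\Bigr\rfloor\qquad\text{and}\qquad v:=\Bigl\lfloor\frac dq\Bigr\rfloor.
$$
Then $u,v\geq2$. From $u\geq\frac d{q+2}-1$ and $d-(q-1)v\leq\frac dq+q-1$ we get
$$
(q-1)v+2u-d\ \geq\ \frac{q-2}{q+2}\cdot\frac dq-q-1\ \geq\ \frac{7q}5-q-1\ >\ 0.
$$
So (\ref{main.exmp}.1) holds, and Lemma~\ref{main.lem} gives $X$ with $m+1\geq(qu)^{n-1}(q-1)v$. Both $qu$ and $(q-1)v$ are at least $d-q-2d/q$. Finally $\frac1p\sqrt{d/7}<q\leq\sqrt{d/7}$, hence
$$
q+\frac{2d}q\leq\Bigl(\frac1{\sqrt7}+2\sqrt7\,p\Bigr)\sqrt d\leq6p\sqrt d.
$$

Now let $n=2$ and $d\geq500p^2$, so $m+1>d^2/2$. If $X$ were reducible, it would consist of two smooth curves, of degrees $d_1$ and $d_2$, meeting only at $P$. Then $m+1=2d_1d_2\leq d^2/2$. So $X$ is irreducible, and its geometric genus is at most $\frac12\bigl((d-1)(d-2)-m\bigr)\leq6pd^{3/2}$. \qed
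\end{say}

In characteristic 2, the term $\delta(g)$ in Lemma~\ref{frob.lem} can be varied in steps of 1. The next family is designed to use this freedom.

\begin{exmp}\label{char2.exmp}
Let $p=2$ and let $q\geq2$ be a power of 2. Take positive integers $d,s,i,j,l$, with $s$ even and $i$ odd, such that
$$
qs\leq d,\qquad 2l+1<d,\qquad i<s.
$$
Set $\rho:=(d-qs)+(d-2l-1)$, and assume that
$$
j<l,\qquad 2\rho\leq s,\qquad i+\frac{2j}q+\rho\leq s.
\eqno{(\ref{char2.exmp}.1)}
$$
Let $P:=(0{:}0{:}1)\in\p^2$. Let $a$ be a form of degree $d-qs$ such that $a(P)\neq0$ and $(a=0)$ is smooth or empty. Let $h$ be a general form of degree $d-2l-1$. For $e\geq1$, define $0\leq\alpha_e,\beta_e<q$ by
$$
(2l+1)\alpha_e\equiv-e,\qquad(2l+1)\beta_e\equiv e\pmod q,
$$
and set $M_e:=y^ea^{\alpha_e}h^{\beta_e}$. By (\ref{char2.exmp}.1), the forms $M_1^2$ and $x^{qi}M_{2j}$ have degree at most $qs$. Writing $z^*$ for the powers of $z$ needed to reach this degree, we get the degree $d$ form
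$$
F:=a\bigl(x^{qs}+M_1^2z^*+x^{qi}M_{2j}z^*\bigr)+hy^{2l+1}.
$$
\end{exmp}

\begin{lem}\label{char2.lem}
The curve $(F=0)$ of Example~\ref{char2.exmp} is smooth away from $P$. At $P$ it has a cusp of type $A_{N-1}$, where
$$
N=s\bigl(2(q-1)l+j\bigr)+i.
$$
\end{lem}

Proof. Since $\beta_{2j}$ is even, the derivative of $F$ with respect to $h$ is $y^{2l+1}$. By Lemma~\ref{bertini.lem}, all singular points lie on $(y=0)$. As $F\equiv ax^{qs}$ modulo $y^2$ and $(a=0)$ is smooth, only $P$ can be singular.

Set $z=1$. Since $2l+1$ is odd, there are units $a_1,h_1\in k[[x,y]]$ such that $a=a_1^{2l+1}$ and $h=h_1^{2l+1}$. Use $x$ and $T:=yh_1/a_1$ as coordinates. By the choice of $\alpha_e$ and $\beta_e$, the quotient $M_e/T^e$ is the $q$th power of a unit. Thus $F/a=g(x^q,T)$, where
$$
g(w,T)=\bigl(w^{s/2}+\epsilon_1T\bigr)^2+\epsilon_2w^iT^{2j}+T^{2l+1}
$$
and $\epsilon_1,\epsilon_2$ are units of $k[[w,T^q]]$. In particular $F$ has multiplicity 2 at $P$, and $\ord g(0,T)=2$. Also $g_T=T^{2l}$, so $\ell(g,g_T)=2ls$.

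The number $\nu:=sj+i$ is odd, and $s<\nu<sl$. Take $w$ and $T_1:=w^{s/2}+\epsilon_1T$ as coordinates, with weights $1$ and $\nu/2$. The lowest weight part of $T$ is a nonzero multiple of $w^{s/2}$. So that of $g$ is $T_1^2+cw^\nu$ for some $c\neq0$, and $g$ has type $A_{\nu-1}$ by (\ref{conv.say}.1). By Lemma~\ref{frob.lem}, $F$ has one branch at $P$, and
$$
2\delta(F)=2(q-1)ls+\nu-1=N-1.\qed
$$

The last condition in (\ref{char2.exmp}.1) requires the residue of $N$ modulo $s$ to be small. We arrange this by varying $s$.

\begin{lem}\label{vdc.lem}
For all $\epsilon>0$ and $K\geq1$ there is a $t_0$ with the following property. Let $\varphi$ be a real $C^3$ function on an interval of length $t\geq t_0$, such that $K^{-1}t^{-2}\leq|\varphi'''|\leq Kt^{-2}$. Then, for some integer $\sigma$ in the interval, the fractional part of $\varphi(\sigma)$ is at most $\epsilon$.
\end{lem}

Proof. We use van der Corput's third derivative estimate \cite[Thm.~5.11]{tit}. It says that if $\lambda\leq|\psi'''|\leq A\lambda$ on an interval of length $t\geq1$, then the sum of $e^{2\pi\sqrt{-1}\,\psi(\sigma)}$ over the integers in the interval is $O_A\bigl(t\lambda^{1/6}+t^{1/2}\lambda^{-1/6}\bigr)$.

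For $\psi=\nu\varphi$, where $\nu\neq0$ is an integer, the bound is $O_{K,\nu}(t^{5/6})$. By Weyl's criterion, the values $\varphi(\sigma)$ become equidistributed modulo 1 along any sequence of such functions with $t\to\infty$. So there is no such sequence of counterexamples. \qed

\begin{say}[Proof of Theorem~\ref{char2.thm}]\label{char2.pf}
We take $C$ large; then $d>C^2$ is also large. Set $N:=m+1$, which is odd. A plane curve whose only singularity is a cusp is irreducible, so we only need to control the singular points.

\medskip
(\ref{char2.pf}.1) Assume first that $N\leq0.45\,d^2$. We claim that $N=sj+i$ for some integers satisfying
$$
0\leq i<s,\qquad 2s<\min\{N,d\},\qquad i+j+1<d.
$$
If $N\leq d-2$, take $s=1$. If $d-1\leq N\leq0.2\,d^2$, take $s=\lfloor d/2\rfloor-1$; then $i+j\leq0.9\,d+O(1)$. In the remaining range, Lemma~\ref{vdc.lem} for $\varphi(\sigma)=N/\sigma$ gives an $s\in[0.49\,d,\,0.499\,d]$ with $i\leq s/10$; then $i+j\leq0.97\,d$.

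Now choose general forms $h_1,h_2,h_3$ such that
$$
F:=(yz^{s-1}+x^s)^2h_1+x^iy^jh_2+y^{j+1}h_3
$$
has degree $d$. By Lemma~\ref{bertini.lem}, only $(0{:}0{:}1)$ can be singular. It has type $A_{N-1}$ by (\ref{conv.say}.1), applied in the coordinates $x$ and $y+x^s$.

\medskip
(\ref{char2.pf}.2) Assume next that $N>0.45\,d^2$. There is a power $q\geq2$ of 2 such that
$$
\theta:=q\bigl(1-N/d^2\bigr)\in(0.55,\,1.1].
$$
The bound on $m$ gives $q\leq2\sqrt d/C$. Hence $D:=d/q$ is large.

The real numbers $\sigma$ with $0\leq d-2q\sigma\leq0.01\,D$ form an interval of length $t=d/(200q^2)\geq C^2/800$. On it, $\varphi(\sigma):=N/(2\sigma)$ has $|\varphi'''|=3N/\sigma^4$. This lies between two absolute, positive multiples of $q^4/d^2$, hence of $t^{-2}$. By Lemma~\ref{vdc.lem}, there is an even number $s=2\sigma$ such that
$$
0\leq d-qs\leq0.01\,D\qquad\text{and}\qquad N=sJ+i\quad\text{with}\quad0\leq i\leq0.01\,D,
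$$
where $J=\lfloor N/s\rfloor$. Note that $i$ is odd and $s\geq0.995\,D$. We have $N/s=(q-\theta)d\cdot\frac d{qs}$ and $1\leq\frac d{qs}\leq\frac q{q-0.01}$. Therefore
$$
(q-1.11)\,d\leq J\leq(q-0.54)\,d.
$$
Let $l$ be the largest integer such that $2l+1<d$ and $j:=J-2(q-1)l\geq1$. Let $\rho$ be as in Example~\ref{char2.exmp}. By the maximality of $l$, one of the following holds.

\smallskip
(a) $2l\geq d-3$. Then $j\leq0.46\,d+3q$ and $\rho\leq0.01\,D+2$. So
$$
i+2j/q+\rho\leq0.94\,D+8.
$$

(b) $j\leq2(q-1)$. Then $2l\geq\frac J{q-1}-2\geq d-0.22\,D-2$, hence $\rho\leq0.23\,D+1$. So
$$
i+2j/q+\rho\leq0.24\,D+5.
$$

In both cases all three inequalities of (\ref{char2.exmp}.1) hold. Since $N=s\bigl(2(q-1)l+j\bigr)+i$, Lemma~\ref{char2.lem} gives the required curve. \qed
\end{say}

\begin{rem}[Lifting to characteristic 0]\label{lift.rem}
By \cite{gzn}, an $A_m$ singularity on a reduced, complex plane curve of degree $2e$ satisfies $m\leq3e(e-1)+1$. For odd degrees one can add a general line. So, for fixed $p$ and large $d$, no reduced, complex plane curve of degree $d$ has a double point with the same $\delta$ as the curve in Theorem~\ref{main.thm}.

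This is the property of the curves over $\f_2$ that is used in \cite[Rem.~7]{kol26}, in connection with Ishii's program \cite{ishii}, to obtain blow-up sequences that have no lifting with the same discrepancies. Such curves thus exist in every positive characteristic.

The same happens for $n=3$. The minimal resolution of $X$ has Picard number at least $m+1=d^3-O(d^{5/2})$. For a complex surface of degree $d$ with only rational double points, this Picard number is at most $h^{1,1}=\frac13(2d^3-6d^2+7d)$.
\end{rem}

\begin{rem}[The error term]\label{error.rem}
For irreducible plane curves, the genus formula gives $d^2-m\geq3d-2$, with equality for the curves of \cite{kol26}. Theorem~\ref{main.thm} gives $d^2-m=O(d^{3/2})$ for all large $d$. I do not know whether the exponent $\frac32$ can be lowered there. Nor do I know whether Theorem~\ref{char2.thm} has an analog for odd $p$, or for odd $m$.

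If $p=2$ and other singular points are allowed, then the exponent can be lowered to $\frac43$. To see this, let $d$ be large, and choose a power $q$ of 2 with $d^{2/3}\leq q<2d^{2/3}$. Set $s:=\lfloor d/q\rfloor-1$. Let $e$ be the largest even number with $sq+e\leq d$, and $j$ the largest even number with $sj<e$. Put
$$
V:=w+y^2,\qquad W:=V(1+y^j)+y^{q+j},\qquad g:=W+V^sy^e+yW^s.
$$
Then $(g=0)$ is smooth at the origin, $\ord g(0,y)=2$, and $g_y=W^s$. Hence
$$
\ell(g,g_y)=s\cdot\ell(W,V^sy^e)=s(sq+sj+e).
$$
The polynomial $g(x^q,y)\in\f_2[x,y]$ has degree at most $d$. By Lemma~\ref{frob.lem}, it has a cusp of type $A_m$, where
$$
m=(q-1)s(sq+sj+e)\geq\Bigl(1-\frac1q\Bigr)\bigl((sq+e)^2-e^2-2s^2q\bigr)=d^2-O(d^{4/3}).
$$
\end{rem}

\end{document}
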